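\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Definition}[Prop]{Definition}

\def\ud{{\underline{d}}}
\def\ue{{\underline{e}}}
\def\bbf{{\mathbb F}}
\def\bbq{{\mathbb Q}}
\def\bbz{{\mathbb Z}}
\def\bbp{{\mathbb P}}
\def\iso{{\mathcal P}}
\def\lr#1{\langle #1\rangle}
\def\qbinom#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\udim}{\underline{dim}}

\begin{document}

\title[Green's formula and Hall polynomials for wild quivers]
{Green's formula and the non-existence of Hall polynomials for wild quivers}
\author{Claude}
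\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 16G20, 16G60, 14G15, 17B37.\\
Key words and phrases: Hall polynomial, Green's formula, wild quiver, quiver
Grassmannian.}

\begin{abstract}
Hall polynomials exist for Dynkin and Euclidean quivers (see
\cite{Ringel1990}, \cite{Hubery2010}). In this paper, we prove that they
exist for no wild quiver, even after the Hall numbers are summed over all
modules of a given decomposition type. In fact, for each wild quiver, the
number of $\bbf_q$-points of an arbitrary scheme of finite type over $\bbz$ is
a $\bbq(q)$-linear combination of these sums. The same holds for the moments
of the numbers of submodules. In contrast, the sums which Green's formula
controls are rational functions of $q$ for every acyclic quiver. We apply
these results to Hubery's proposal of Hall polynomials for wild quivers.
\end{abstract}

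\maketitle

\section{Introduction}

\subsection{}
Ringel in \cite{Ringel1990} showed that the Hall numbers of a Dynkin quiver
over $\bbf_q$ are polynomials in $q$. Hubery in \cite{Hubery2010} extended
this to Euclidean quivers (see also \cite{DR}), where the modules have to be
grouped into the decomposition classes of Bongartz and Dudek \cite{BD}. Such
polynomials can be evaluated at $q=1$, and in this way Hubery
\cite{Hubery2005} derived the Caldero-Keller multiplication formula \cite{CK}
from Green's formula \cite{Green}. Xiao and Xu \cite{XX} named the existence
of Hall polynomials as the obstacle to using this method for wild quivers.
They avoided it by working with Euler characteristics and a
$\mathbb{C}^*$-action. The recent quantum versions \cite{FuZhang} and
\cite{SXX} avoid it by keeping the finite field fixed. Hubery
\cite[Section 9]{Hubery2010} proposed a definition of Hall polynomials for
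wild quivers, in which the choice of the classes of modules is left open.

Write $g_{\ue}(M)$ for the number of submodules of $M$ with dimension vector
$\ue$. It is a sum of Hall numbers, and up to a power of $q^{1/2}$ it is a
coefficient of the quantum cluster character of $M$. It is a polynomial in $q$
if $M$ is rigid (see \cite{CR}, \cite{CEFR}). On the other hand, every
projective variety is a quiver Grassmannian \cite{Reineke}, and this is so for
each wild quiver \cite{Ringel2018} (see also \cite{LW}). One therefore cannot
hope for a polynomial attached to each single module. These results leave open
what happens when one sums over the modules, and here there are good reasons
to expect polynomials. By Kac \cite{Kac}, the number of modules of a given
decomposition type is a polynomial in $q$, although the modules cannot be
classified. By Sevenhant and Van den Bergh \cite{SV} and Bozec and Schiffmann
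\cite{BS}, the whole Hall algebra has a presentation in which the number of
generators of each degree is a polynomial in $q$.

In the following, we show that summation does not help. We call a family of
functions of $q$ \emph{universal} if its $\bbq(q)$-span contains the function
$|X(\bbf_q)|$ for every scheme $X$ of finite type over $\bbz$. Let $M$ run over
the isomorphism classes of modules with a given dimension vector. We prove
that, for every wild quiver, each of the two families
$$
\sum_{M}g_{\ue_1}(M)\cdots g_{\ue_s}(M)\qquad\mbox{and}\qquad
\sum_{M\ \mathrm{of\ type}\ \mu}g_{\ue}(M)
$$
is universal (Theorems \ref{moments} and \ref{types}). The type $\mu$ records
only the multiplicities of the indecomposable summands. Hence polynomiality of
either family characterizes the Dynkin and Euclidean quivers (Theorem
\ref{main}). For the subspace quivers, taken together, even the plain sums
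$\sum_Mg_{\ue}(M)$ are universal (Theorem \ref{total}). So for a subspace
quiver with enough arms, no grouping of the modules whatever gives
polynomials. We do not know whether this last statement holds for every wild
quiver.

This way of measuring the failure of polynomiality, and the use of point
configurations \cite{Mnev} for it, come from the work of Belkale and Brosnan
\cite{BB} on Kontsevich's conjecture. Reduction to Kronecker quivers is also
used in \cite{LW} and \cite{Ringel2018}. Our task is to recover a single
configuration from sums which run over all modules. We do this by giving the
indecomposable summands very different multiplicities, which then serve as
labels.

\subsection{}
Section \ref{basic} collects what we need on counting functions, point
configurations and perpendicular categories. In Section \ref{green} we recall
Green's formula and use it to exhibit sums of Hall numbers which are rational
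for all acyclic quivers. The three universality theorems are proved in Section
\ref{wild}. In Section \ref{application} we apply them to Hall polynomials and
work out an example for the Kronecker quiver with three arrows.

\section{Preliminaries}\label{basic}

\subsection{}
Let $Q=(Q_0,Q_1,s,t)$ be a finite connected quiver without oriented cycles. It
is \emph{wild} if it is neither Dynkin nor Euclidean. Let $k=\bbf_q$, and let
$\iso_{\ud}$ be the set of isomorphism classes of $kQ$-modules with dimension
vector $\ud$. Sums over modules are always taken over isomorphism classes. We
put $[M,N]=\dim_k\Hom(M,N)$ and $a_M=|\Aut M|$. The Euler form
$$
\lr{M,N}=[M,N]-\dim_k\Ext^1(M,N)
$$
depends only on the dimension vectors. The Hall number $g^L_{XY}$ is the number
of submodules $U\subseteq L$ with $U\cong Y$ and $L/U\cong X$. Thus
$g_{\ue}(L)$ is the sum of the $g^L_{XY}$ over all $X$ and all
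$Y\in\iso_{\ue}$. Riedtmann's formula \cite{Riedtmann} gives
\begin{equation}\label{riedtmann}
\sum_L\frac{g^L_{XY}}{a_L}=\frac{q^{-\lr{X,Y}}}{a_Xa_Y}.
\end{equation}
Counting the points of the representation space orbit by orbit, we have
\begin{equation}\label{mass}
s_{\ud}:=\sum_{M\in\iso_{\ud}}\frac1{a_M}
=\frac{\prod_{\alpha\in Q_1}q^{d_{s(\alpha)}d_{t(\alpha)}}}
{\prod_{i\in Q_0}|\GL_{d_i}(k)|}.
\end{equation}
We write $(h)_q=(q^h-1)/(q-1)$, and $\qbinom{a}{b}$ for the number of
$b$-dimensional subspaces of $k^a$.

\subsection{}
We consider $\bbq$-valued functions of a prime power $q$, and identify two of
them if they agree for almost all (that is, all but finitely many) $q$. They
form a vector space over the field $\bbq(q)$. All spans below are taken over
this field. A function is \emph{rational} if it belongs to $\bbq(q)$.

\begin{Definition}
A family of functions of $q$ is universal if its span contains the function
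$|X(\bbf_q)|$ for every scheme $X$ of finite type over $\bbz$.
\end{Definition}

For each prime $p$, a universal family has a member which is not rational even
on the powers of $p$. Indeed, let $X$ be an elliptic curve over $\bbf_p$. Then
$|X(\bbf_q)|-q-1$ is unbounded and is $O(\sqrt q)$ on the powers of $p$, which
is impossible for a rational function.

We use the following form of Lagrange interpolation several times.

\begin{Lemma}\label{lagrange}
Let $\Lambda$ be a finite set and let $P_\lambda\in\bbq[q]^s$, for
$\lambda\in\Lambda$, be pairwise distinct tuples of polynomials. Suppose that
for every $q$ we have a set $\Omega_q$ and maps $\ell:\Omega_q\to\Lambda$ and
$f:\Omega_q\to\bbq^s$ with $f(\omega)=P_{\ell(\omega)}(q)$. Then for each
$\lambda$ there is $\Phi\in\bbq(q)[y_1,\dots,y_s]$ such that $\Phi\circ f$ is the
characteristic function of $\ell^{-1}(\lambda)$ for almost all $q$.
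\end{Lemma}
\begin{proof}
The $P_\lambda$ are distinct points of $\bbq(q)^s$. Choose $\Phi$ with value
$1$ at $P_\lambda$ and $0$ at the other points, and exclude the poles of its
coefficients.
\end{proof}

The \emph{rank function} $\rho$ of a tuple $p=(p_1,\dots,p_r)$ of points of
$\bbp^{m-1}(k)$ sends $S\subseteq\{1,\dots,r\}$ to the dimension of the subspace
of $k^m$ spanned by the $p_j$ with $j\in S$. Let $c^m_\rho(q)$ be the number of
tuples with rank function $\rho$. We call $\rho$ \emph{planar} if it is the
rank function of pairwise distinct points which span a projective plane. The
next lemma is von Staudt's classical construction (see \cite{Mnev},
\cite{BB}). We include the short proof of the version we need.

\begin{Lemma}\label{staudt}
For each $m\geq3$, the functions $c^m_\rho$ with $\rho$ planar form a universal
family.
\end{Lemma}
\begin{proof}
By stratification we may assume that $X$ is affine. After introducing more
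variables, we may assume that $X$ is defined by equations of the forms
$$
x_i=1,\qquad x_i+x_j=x_l,\qquad x_ix_j=x_l
$$
in variables $x_1,\dots,x_s$. We count the following tuples of points of
$\bbp^{m-1}(k)$.

The first four points $O,U,A,B$ form a projective frame of a plane $\Pi$, and
the fifth is $D=OU\cap AB$. All further points lie in $\Pi\setminus AB$. This
affine plane has coordinates in which $O=(0,0)$, $U=(1,1)$, and $A,B$ are the
horizontal and the vertical direction. For each $i$ we take a point
$(x_i,x_i)$ on the line $OU$. For each pair of symbols
$u,v\in\{0,1,x_1,\dots,x_s\}$ we take the point $(u,v)$. It is the only point
which is collinear with $(u,u),B$ and collinear with $(v,v),A$. Finally, for
the three kinds of equations we require respectively that
\begin{enumerate}
\item $(x_i,x_i)=U$;
\item the points $(0,x_j)$, $(x_i,x_l)$, $D$ are collinear;
\item the points $O$, $(1,x_j)$, $(x_i,x_l)$ are collinear.
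\end{enumerate}
Each requirement is equivalent to the corresponding equation. So the number of
tuples is $|X(\bbf_q)|$ times the number of frames, and the number of frames is
a nonzero polynomial in $q$. All the conditions depend only on the rank
function, so the number of tuples is also a sum of functions $c^m_\rho$.
Deleting repeated points does not change $c^m_\rho$, and makes $\rho$ planar.
\end{proof}

Given $r$, we put
$$
n_j=3^{j-1}\ \ (1\leq j\leq r),\qquad n_S=\sum_{j\in S}n_j,\qquad
n=n_1+\cdots+n_r.
$$
The number $n_S$ determines the subset $S$.

\subsection{}
Let $\theta:\bbz^{Q_0}\to\bbz$ be linear, and write
$\theta(M)=\theta(\udim M)$. A module $M$ is \emph{$\theta$-semistable} if
$\theta(M)=0$ and $\theta(U)\leq0$ for all submodules $U$. These modules form a
subcategory closed under kernels, cokernels and extensions \cite{King}.

\begin{Lemma}\label{ss}
If $\theta(\ud)=0$, then the characteristic function of the $\theta$-semistable
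modules in $\iso_{\ud}$ is
$$
\prod_{0\leq\ue\leq\ud,\ \theta(\ue)>0}(1-g_{\ue}).
$$
\end{Lemma}
\begin{proof}
All factors are $1$ on a semistable module. Suppose that $M$ is not
semistable. Since $\theta(U+U')+\theta(U\cap U')=\theta(U)+\theta(U')$, the
submodules on which $\theta$ is maximal are closed under sums. Let $U$ be the
largest of them and $\ue=\udim U$. Every submodule with dimension vector $\ue$
lies in $U$. Hence $g_{\ue}(M)=1$, and $\theta(\ue)>0$.
\end{proof}

A module $E$ is \emph{exceptional} if $\End E=k$ and $\Ext^1(E,E)=0$. It is then
the only indecomposable module with its dimension vector \cite{Kac}. Let
$E^\perp$ be the category of modules $N$ with $\Hom(E,N)=0=\Ext^1(E,N)$. The
following combines the theory of perpendicular categories (\cite{GL},
\cite{Schofield}), the existence of regular exceptional modules
\cite{Ringel1988} and a theorem of Strauss \cite{Strauss}; see the survey
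\cite{Kerner}. For the independence of the field, see \cite{CB}.

\begin{Prop}\label{perp}
Let $Q$ be wild with at least three vertices. There are a dimension vector
$\varepsilon$, a connected wild acyclic quiver $Q'$ with one vertex fewer, and
an injective linear map $\iota:\bbz^{Q'_0}\to\bbz^{Q_0}$, such that the following
holds for every finite field $k$.
\begin{enumerate}
\item There is a regular exceptional $kQ$-module $E$ with
$\udim E=\varepsilon$.
\item The category $E^\perp$ is closed under kernels, cokernels and
extensions.
\item There is an exact $k$-linear equivalence $\mathrm{mod}\,kQ'\to E^\perp$
which induces $\iota$ on dimension vectors.
\end{enumerate}
\end{Prop}

We identify $\mathrm{mod}\,kQ'$ with $E^\perp$ and omit $\iota$ from the
notation.

\begin{Lemma}\label{perpss}
Let $\theta=\lr{\varepsilon,-}$. Then $E^\perp$ is the category of
$\theta$-semistable modules. A submodule $U$ of $N\in E^\perp$ lies in $E^\perp$
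if and only if $\theta(U)=0$.
\end{Lemma}
\begin{proof}
If $U\subseteq N\in E^\perp$, then $\Hom(E,U)=0$, so
$\theta(U)=-\dim\Ext^1(E,U)$. This shows that $N$ is semistable and proves the
second assertion. Now let $N$ be semistable, and let $U$ be the image of a map
$E\to N$. Since $kQ$ is hereditary, $\Ext^1(E,U)$ is a quotient of
$\Ext^1(E,E)=0$. Hence $[E,U]=\theta(U)\leq0$ and $U=0$. So $\Hom(E,N)=0$, and
$\theta(N)=0$ gives $\Ext^1(E,N)=0$.
\end{proof}

\section{Green's formula and rational sums}\label{green}

\subsection{}
In this section $Q$ is of arbitrary type. The results explain why one might
expect sums of Hall numbers to be rational. They are not used in the proofs of
Section \ref{wild}. Greek letters denote isomorphism classes of modules.

\begin{Thm}[\cite{Green}]\label{greenformula}
For all $\xi,\eta,\xi',\eta'$ we have
$$
a_{\xi}a_{\eta}a_{\xi'}a_{\eta'}\sum_{\lambda}
\frac{g_{\xi\eta}^{\lambda}g_{\xi'\eta'}^{\lambda}}{a_{\lambda}}
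=\sum_{\alpha,\beta,\gamma,\delta}q^{-\lr{\gamma,\beta}}
g_{\gamma\alpha}^{\xi}g_{\gamma\delta}^{\xi'}g_{\delta\beta}^{\eta}
g_{\alpha\beta}^{\eta'}a_{\alpha}a_{\beta}a_{\gamma}a_{\delta}.
$$
\end{Thm}

\begin{Cor}\label{second}
The functions $\sum_{M\in\iso_{\ud}}g_{\ue}(M)/a_M$ and
$\sum_{M\in\iso_{\ud}}g_{\ue}(M)g_{\ue'}(M)/a_M$ are rational.
\end{Cor}
\begin{proof}
The first is the case $\ue'=0$ of the second. Divide Green's formula by
$a_{\xi}a_{\eta}a_{\xi'}a_{\eta'}$, sum over $\xi,\eta,\xi',\eta'$ and apply
\eqref{riedtmann} four times. The second function becomes
$$
\sum_{\alpha,\beta,\gamma,\delta}
\frac{q^{-\lr{\gamma,\beta}-\lr{\gamma,\alpha}-\lr{\gamma,\delta}
-\lr{\delta,\beta}-\lr{\alpha,\beta}}}{a_\alpha a_\beta a_\gamma a_\delta},
$$
where only the dimension vectors of $\alpha,\beta,\gamma,\delta$ are
constrained. This is rational by \eqref{mass}.
\end{proof}

\subsection{}
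Let $\mathcal H=\bigoplus_{\ud}\mathcal H_{\ud}$ be the real vector space with
basis $u_\lambda$, and define
$$
u_\xi u_\eta=\sum_\lambda g^\lambda_{\xi\eta}u_\lambda,\qquad
\Delta(u_\lambda)=\sum_{\xi,\eta}g^\lambda_{\xi\eta}
\frac{a_\xi a_\eta}{a_\lambda}u_\xi\otimes u_\eta,\qquad
(u_\xi,u_\eta)=\frac{\delta_{\xi\eta}}{a_\xi}.
$$
The product and $\Delta$ are adjoint. Green's formula says that $\Delta$ is
multiplicative if we put
$(u_\gamma\otimes u_\delta)(u_\alpha\otimes u_\beta)
=q^{-\lr{\gamma,\beta}}u_\gamma u_\alpha\otimes u_\delta u_\beta$.

A \emph{Hall operator} is an endomorphism of
$\mathcal H_{\ud_1}\otimes\cdots\otimes\mathcal H_{\ud_s}$ given by a fixed finite
sequence of steps. Each step multiplies two factors, or applies a homogeneous
component of $\Delta$ to one factor, or permutes the factors. For example, a
component of $\Delta$ followed by the product is a Hall operator with trace
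$$
\sum_{\xi\in\iso_{\ud},\ \eta\in\iso_{\ue},\ \lambda}
(g^\lambda_{\xi\eta})^2\frac{a_\xi a_\eta}{a_\lambda}.
$$
The method of \cite{SV} and \cite{BS} gives the following.

\begin{Prop}\label{trace}
The trace of any Hall operator is rational.
\end{Prop}
\begin{proof}
For $\ud\neq0$, choose an orthonormal basis of the orthogonal complement of
$\sum_{0<\ue<\ud}\mathcal H_{\ue}\mathcal H_{\ud-\ue}$ in $\mathcal H_{\ud}$. Call its
elements letters, and let $c_{\ud}$ be their number. The words in the letters
span $\mathcal H$. By adjointness, a letter $x$ satisfies
$\Delta x=x\otimes1+1\otimes x$. Hence $\Delta$ of a word is a sum over its
splittings into two subwords. The coefficients are powers of $q$ which depend
only on the degrees of the letters. Using $(xw,w')=(x\otimes w,\Delta w')$ and
induction, we see that the inner product of two words is a Laurent polynomial
in $q$. It depends only on the degrees of the letters and on which letters
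coincide, and it is zero unless the two words have the same multiset of
letters.

So $\mathcal H_{\ud_1}\otimes\cdots\otimes\mathcal H_{\ud_s}$ is the orthogonal
sum of the spaces $W_\nu$, where $W_\nu$ is spanned by the tensor products of
words with total multiset of letters $\nu$. A Hall operator $T$ preserves each
$W_\nu$. Call the multiset of pairs (degree, multiplicity) of the letters of
$\nu$ its shape. Let $w,w'$ run over the spanning set of $W_\nu$. The matrices
$\Gamma=((w,w'))$ and $\Gamma'=((w,Tw'))$ have entries in $\bbz[q^{\pm1}]$ and
depend only on the shape. Since $\Gamma$ is symmetric, it has an invertible
principal submatrix $\Gamma_J$ whose size is the rank of $\Gamma$ over
$\bbq(q)$. For almost all $q$, the elements indexed by $J$ form a basis of
$W_\nu$, and the trace of $T$ on $W_\nu$ is $\tr(\Gamma_J^{-1}\Gamma'_J)$.

There are finitely many shapes, and the number of $\nu$ of a given shape is a
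polynomial in the $c_{\ue}$. Hence $\tr T$ is a polynomial in the $c_{\ue}$ over
$\bbq(q)$. For the identity of $\mathcal H_{\ud}$ this says that
$|\iso_{\ud}|-c_{\ud}$ is such a polynomial in the $c_{\ue}$ with $\ue<\ud$. By
\cite{Kac}, $|\iso_{\ud}|$ is a polynomial in $q$. So all $c_{\ud}$ are rational
by induction.
\end{proof}

\section{Hall numbers of wild quivers}\label{wild}

\subsection{}\label{kronecker}
Let $K_m$ be the quiver with $m\geq3$ arrows from vertex $1$ to vertex $2$. These
are the wild quivers with two vertices. For $K_m$, semistability always refers
to $\theta(\ue)=e_1-e_2$. For $x\in\bbp^{m-1}(k)$, let $R_x$ be the module with
dimension vector $(1,1)$ on which the arrows act by homogeneous coordinates of
$x$. In dimension $(1,1)$, the $R_x$ are exactly the indecomposable modules and
exactly the semistable modules. They are pairwise non-isomorphic simple objects
of the category of semistable modules, with endomorphism ring $k$. Hence, for
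semistable $N$, the canonical map
\begin{equation}\label{top}
N\longrightarrow\bigoplus_xR_x^{[N,R_x]}
\end{equation}
is surjective. For a tuple $p=(p_1,\dots,p_r)$ of distinct points, put
$$
R(p)=R_{p_1}^{n_1}\oplus\cdots\oplus R_{p_r}^{n_r}.
$$
It has dimension vector $(n,n)$. Since the $n_j$ are distinct, its isomorphism
class determines the tuple $p$. The number $a_{R(p)}=\prod_j|\GL_{n_j}(k)|$ is a
polynomial in $q$ which does not depend on $p$. Comparing dimensions in
\eqref{top}, we obtain

\begin{Lemma}\label{recognize}
Let $N$ be semistable with dimension vector $(n,n)$. If $[N,R_{p_j}]=n_j$ for
$j=1,\dots,r$, then $N\cong R(p)$.
\end{Lemma}

\subsection{}
For any $Q$, let $\mathcal G_{\ud}$ be the algebra of those functions on
$\iso_{\ud}$ which are given, for almost all $q$, by a fixed polynomial over
$\bbq(q)$ in the functions $g_{\ue}$.

\begin{Prop}\label{indicator}
Let $Q=K_m$ and let $\rho$ be planar. The characteristic function of the set of
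modules $R(p)$, where $p$ has rank function $\rho$, belongs to
$\mathcal G_{(n,n)}$.
\end{Prop}
\begin{proof}
We construct it as a product of three functions. The first is the
characteristic function of the semistable modules, given by Lemma \ref{ss}.

Let $N$ be semistable with dimension vector $(n,n)$. A quotient of $N$ with
dimension vector $(1,1)$ is semistable, and a nonzero map $N\to R_x$ is
surjective. Therefore
$$
g_{(n-1,n-1)}(N)=\sum_x([N,R_x])_q.
$$
By \eqref{top}, the nonzero numbers $[N,R_x]$ form a partition $\lambda$ of an
integer at most $n$. The polynomial $\sum_i(\lambda_i)_q$ determines $\lambda$,
since its coefficients form the conjugate partition. Apply Lemma
\ref{lagrange} to the label $\lambda=(n_r,\dots,n_1)$. By Lemma \ref{recognize},
we get a second element of $\mathcal G_{(n,n)}$ which is $1$ on the modules
$R(p)$ and $0$ on all other semistable modules.

Now let $N=R(p)$. Take a nonzero vector
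$v=(v_j)\in N_1=\bigoplus_jk^{n_j}$ and let $S=\{j\mid v_j\neq0\}$. The $a$-th
arrow sends $v$ to $(p_{j,a}v_j)_j$, where $p_{j,a}$ is the $a$-th coordinate of
$p_j$. These $m$ vectors span a subspace of $N_2$ of dimension $\rho_p(S)$,
where $\rho_p$ is the rank function of $p$. The number of lines $kv$ with a
given $S$ is
$$
w_S(q)=\frac1{q-1}\prod_{j\in S}(q^{n_j}-1).
$$
Hence, for $1\leq s\leq n$,
\begin{equation}\label{lines}
g_{(1,s)}(R(p))=\sum_{S\neq\emptyset}w_S(q)\qbinom{n-\rho_p(S)}{s-\rho_p(S)}.
\end{equation}
By induction on $s$, the polynomials on the right determine the polynomials
$\sum_{\rho_p(S)=s}w_S$. The $w_S$ have pairwise distinct degrees $n_S-1$, so
they are linearly independent. Thus the polynomials \eqref{lines} determine
$\rho_p$. Lemma \ref{lagrange} gives a third element of $\mathcal G_{(n,n)}$,
whose value on $R(p)$ is $1$ if $\rho_p=\rho$ and $0$ otherwise.
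\end{proof}

The next theorem should be compared with Corollary \ref{second}.

\begin{Thm}\label{moments}
Let $Q$ be wild. The functions
$$
\sum_{M\in\iso_{\ud}}g_{\ue_1}(M)\cdots g_{\ue_s}(M),
$$
for all $s$ and all $\ud,\ue_1,\dots,\ue_s$, form a universal family. The same
holds if each term is divided by $a_M$.
\end{Thm}
\begin{proof}
The two families span the same spaces as the functions
$\sum_{M\in\iso_{\ud}}\Phi(M)$ and $\sum_{M\in\iso_{\ud}}\Phi(M)/a_M$
respectively, where $\Phi\in\mathcal G_{\ud}$. For $Q=K_m$, take the function
$\Phi$ of Proposition \ref{indicator}. The two sums are $c^m_\rho$ and
$c^m_\rho/\prod_j|\GL_{n_j}(k)|$, and we conclude by Lemma \ref{staudt}.

If $Q$ has at least three vertices, take $E$ and $Q'$ as in Proposition
\ref{perp}. By Lemma \ref{perpss}, the function $g_{\ue}$ of $Q'$ is the
restriction to $E^\perp$ of the function $g_{\ue}$ of $Q$. By Lemmas \ref{ss} and
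\ref{perpss}, the characteristic function of $E^\perp$ lies in the algebra
$\mathcal G_{\ud}$ of $Q$ for every dimension vector $\ud$ of $Q'$. So extension
by zero maps the algebra $\mathcal G_{\ud}$ of $Q'$ into that of $Q$. The
equivalence preserves automorphism groups. The theorem follows by induction on
the number of vertices.
\end{proof}

\subsection{}
We now turn to sums which are linear in the Hall numbers. Let
$\mu=\{m_1,\dots,m_l\}$ be a multiset of positive integers. A module has
\emph{type} $\mu$ if it is isomorphic to
$I_1^{m_1}\oplus\cdots\oplus I_l^{m_l}$ with pairwise non-isomorphic absolutely
indecomposable modules $I_i$. Put
$$
G(\ud,\ue;\mu)=\sum_{M\in\iso_{\ud}\ \mathrm{of\ type}\ \mu}g_{\ue}(M).
$$
For $\ue=0$ this is a polynomial in $q$ by \cite{Kac}.

For a dimension vector $\beta\neq0$ and an integer $h\geq0$, define
$$
\varphi_{\beta,h}(N)=|\{I\in\iso_\beta\mid I\mbox{ is absolutely indecomposable
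and }[N,I]=h\}|.
$$
Let $\mathcal V(Q)$ be the span of the functions
$\sum_{N\in\iso_{\ud}}\Phi(N)/a_N$, where $\ud$ is arbitrary and $\Phi$ is a
monomial in the $\varphi_{\beta,h}$.

\begin{Prop}\label{extract}
The space $\mathcal V(Q)$ is contained in the span of the functions
$G(\ud,\ue;\mu)$.
\end{Prop}
\begin{proof}
Fix $\ud$. A homomorphism $N\to M$ is a surjection onto a submodule $U$ of $M$,
and there are $a_U\sum_Kg^N_{UK}$ surjections $N\to U$. So \eqref{riedtmann}
gives, for every module $M$,
\begin{equation}\label{homsum}
\sum_{N\in\iso_{\ud}}\frac{q^{[N,M]}}{a_N}
=\sum_{\ue\leq\ud}q^{-\lr{\ue,\ud-\ue}}s_{\ud-\ue}\,g_{\ue}(M).
\end{equation}
The coefficients on the right are rational and do not depend on $M$.

Fix nonzero dimension vectors $\beta_1,\dots,\beta_l$. Choose distinct primes
$\pi_1,\dots,\pi_l$ which exceed all coordinates of all $\beta_j$ and all the
numbers $\sum_{v\in Q_0}d_v\beta_{j,v}$. Put $m_i=\prod_{j\neq i}\pi_j$. For
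integers $u_i,v_i$ we have
\begin{equation}\label{crt}
u_i\geq0,\quad 0\leq v_i<\pi_i,\quad \sum_im_iu_i=\sum_im_iv_i
\quad\Longrightarrow\quad u=v.
\end{equation}
Indeed, reduction modulo $\pi_i$ gives $u_i\equiv v_i$. Hence $u_i\geq v_i$ for
all $i$, and equality follows.

Let $t\geq1$. We apply \eqref{crt} at each vertex. It shows that the modules of
type $\{tm_1,\dots,tm_l\}$ with dimension vector $t\sum_im_i\beta_i$ are exactly
the modules $\bigoplus_iI_i^{tm_i}$, where the $I_i$ are pairwise non-isomorphic
and absolutely indecomposable, and $\udim I_i=\beta_i$. Since the $m_i$ are
distinct, the module determines the tuple $(I_i)$. Summing \eqref{homsum} over
these modules, we see that the span of the functions $G$ contains
$$
\sum_{h=(h_1,\dots,h_l)}q^{t\sum_im_ih_i}Z_h,\qquad\mbox{where}\quad
Z_h=\sum_{N\in\iso_{\ud}}
\frac{|\{(I_i)\mid [N,I_i]=h_i\mbox{ for all }i\}|}{a_N}.
$$
Here $0\leq h_i<\pi_i$ by the choice of the primes. By \eqref{crt}, the elements
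$q^{\sum m_ih_i}$ of $\bbq(q)$ are pairwise distinct. Letting $t$ vary and
inverting a Vandermonde matrix, we find that each $Z_h$ lies in the span.

Suppose that the pair $(\beta,h')$ occurs $b(\beta,h')$ times among the pairs
$(\beta_i,h_i)$. Then the numerator in $Z_h$ is the value at $N$ of
$$
\prod_{(\beta,h')}\varphi_{\beta,h'}(\varphi_{\beta,h'}-1)\cdots
(\varphi_{\beta,h'}-b(\beta,h')+1).
$$
Together with the constant $1$, these products span the algebra generated by
the $\varphi_{\beta,h'}$. The constant gives $s_{\ud}$, which is a rational
multiple of $G(0,0;\emptyset)=1$.
\end{proof}

The functions $\varphi_{\beta,h}$ involve all absolutely indecomposable modules
with dimension vector $\beta$, including those outside $E^\perp$. To pass from
$Q'$ to $Q$, we make the latter invisible by putting many copies of $E$ into
$N$.

\begin{Prop}\label{reduce}
For $Q$ and $Q'$ as in Proposition \ref{perp}, we have
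$\mathcal V(Q')\subseteq\mathcal V(Q)$.
\end{Prop}
\begin{proof}
Let $\ud'$ be a dimension vector of $Q'$, and let
$\Phi'=\prod_i\varphi'_{\beta_i,h_i}$ be a monomial in the functions $\varphi'$
attached to $Q'$. Choose an integer $b$ such that
$$
b>h_i+\sum_{\alpha\in Q_1}d'_{s(\alpha)}\beta_{i,t(\alpha)}\qquad\mbox{for all }i,
$$
where $\ud'$ and $\beta_i$ are viewed as dimension vectors of $Q$. Put
$\ud=\ud'+b\varepsilon$. Let $\mathcal N\subseteq\iso_{\ud}$ consist of the modules
$N$ which admit an exact sequence
\begin{equation}\label{seq}
0\longrightarrow E^b\longrightarrow N\longrightarrow N'\longrightarrow0
\qquad\mbox{with }N'\in E^\perp.
\end{equation}
The submodule $E^b$ is then the sum of the images of all maps $E\to N$, so it
is unique.

Let $\tau$ be the Auslander-Reiten translation, and let $J$ run over the
indecomposable injective objects of $E^\perp$. We claim that $N\in\iso_{\ud}$
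lies in $\mathcal N$ if and only if
\begin{equation}\label{tests}
[N,\tau E]=0\qquad\mbox{and}\qquad[N,J]=\lr{\ud',J}\ \mbox{ for all }J.
\end{equation}
By the Auslander-Reiten formula, the first condition means $\Ext^1(E,N)=0$.
Since $\Hom(E,J)=0$, the sequence \eqref{seq} implies \eqref{tests}.

Conversely, assume \eqref{tests}. Then $[E,N]=\lr{\varepsilon,\ud}=b$. Let $B$,
$C$ and $A$ be the kernel, the image and the cokernel of the evaluation map
$E^b\to N$. The maps
$$
\Hom(E,E^b)\longrightarrow\Hom(E,C)\longrightarrow\Hom(E,N)
$$
are bijective, because their composite is bijective and the second is
injective. Moreover $\Ext^1(E,-)$ vanishes on $E^b$ and $N$, hence on their
quotients $C$ and $A$. The long exact sequences now give $A,B\in E^\perp$. We
have $\Hom(C,J)=0$ and $\udim A=\ud'+\udim B$. Hence
$$
[N,J]=[A,J]=\lr{A,J}=\lr{\ud',J}+[B,J].
$$
So $[B,J]=0$ for all $J$, and $B=0$. This proves the claim.

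The modules $\tau E$ and $J$ are exceptional, and their dimension vectors do not
depend on $k$. Each is the only indecomposable with its dimension vector. By
\eqref{tests}, the characteristic function $1_{\mathcal N}$ is therefore a
monomial in the functions $\varphi$.

Let $N\in\mathcal N$, and let $I$ be a module with dimension vector $\beta_i$. If
$I\in E^\perp$, then $[N,I]=[N',I]$. If $I\notin E^\perp$, then
$\Hom(E,I)\neq0$, because $\lr{\varepsilon,\beta_i}=0$. In this case \eqref{seq}
gives
$$
[N,I]\geq b-\dim\Ext^1(N',I)>h_i.
$$
It follows that $\varphi_{\beta_i,h_i}(N)=\varphi'_{\beta_i,h_i}(N')$. Using the
uniqueness of the submodule $E^b$ and then \eqref{riedtmann}, we obtain
\begin{align*}
\sum_{N\in\iso_{\ud}}\frac{1_{\mathcal N}(N)\prod_i\varphi_{\beta_i,h_i}(N)}{a_N}
&=\sum_{N'}\Phi'(N')\sum_N\frac{g^N_{N',E^b}}{a_N}\\
&=\frac{q^{-b\lr{\ud',\varepsilon}}}{|\GL_b(k)|}\sum_{N'}\frac{\Phi'(N')}{a_{N'}},
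\end{align*}
where $N'$ runs over the $kQ'$-modules with dimension vector $\ud'$. The left
side lies in $\mathcal V(Q)$, so the last sum does too.
\end{proof}

\begin{Prop}\label{base}
For $m\geq3$ and planar $\rho$, we have $c^m_\rho\in\mathcal V(K_m)$.
\end{Prop}
\begin{proof}
Put $\delta=(1,1)$ and $\gamma=(m-1,1)$. For a hyperplane $H\subset k^m$, let
$I_H$ be the module with $H$ at vertex $1$ and $k$ at vertex $2$, on which the
arrows act by the $m$ coordinate functions. If $I$ is indecomposable with
dimension vector $\gamma$, then the map $I_1\to k^m$ given by the arrows is
injective. So the indecomposables with dimension vector $\gamma$ are the $I_H$.
They are pairwise non-isomorphic and have endomorphism ring $k$. We have
$[R_x,I_H]=1$ if $x$ lies on $H$, and $[R_x,I_H]=0$ otherwise.

On $\iso_{(n,n)}$ consider
$$
\Psi=\varphi_{\gamma,0}\prod_{j=1}^r\varphi_{\delta,n_j}.
$$
Suppose $\Psi(N)\neq0$. Then $\Hom(N,I_H)=0$ for some $H$. Every quotient $C$ of
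$N$ therefore satisfies $\dim C_2-\dim C_1=\lr{C,I_H}\leq0$, so $N$ is
semistable. By Lemma \ref{recognize}, $N\cong R(p)$ for some $p$. Conversely,
$\varphi_{\delta,n_j}(R(p))=1$ for all $j$.

The number $[R(p),I_H]$ is $n_S$, where $S$ is the set of $j$ such that $p_j$ lies
on $H$. So $\varphi_{\gamma,n_S}(R(p))$ counts the hyperplanes which contain
exactly the points $p_j$ with $j\in S$. Consequently
\begin{equation}\label{hyper}
\sum_{T\supseteq S}\varphi_{\gamma,n_T}(R(p))=(m-\rho_p(S))_q
\end{equation}
for all $S$. The polynomials on the right determine $\rho_p$. By Lemma
\ref{lagrange}, there is a polynomial $\Phi$ over $\bbq(q)$ in the functions
$\varphi$ whose value on $R(p)$ is $1$ if $\rho_p=\rho$ and $0$ otherwise. If
$\rho_p=\rho$, inclusion-exclusion in \eqref{hyper} gives
$$
\Psi(R(p))=\varphi_{\gamma,0}(R(p))=\sum_S(-1)^{|S|}(m-\rho(S))_q.
$$
This is a monic polynomial $\chi_\rho(q)$ of degree $m-1$. Hence
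$$
\sum_{N\in\iso_{(n,n)}}\frac{\Psi(N)\Phi(N)}{a_N}
=\frac{\chi_\rho(q)}{\prod_j|\GL_{n_j}(k)|}\,c^m_\rho(q),
$$
and the factor in front of $c^m_\rho$ is a nonzero rational function.
\end{proof}

\begin{Thm}\label{types}
For every wild quiver, the functions $G(\ud,\ue;\mu)$ form a universal family.
\end{Thm}
\begin{proof}
Repeated use of Proposition \ref{reduce} gives
$\mathcal V(K_m)\subseteq\mathcal V(Q)$ for some $m\geq3$. By Propositions
\ref{extract} and \ref{base}, the span of the functions $G$ contains $c^m_\rho$
for all planar $\rho$. Now apply Lemma \ref{staudt}.
\end{proof}

\subsection{}
Finally we drop the type as well. The $b$-subspace quiver has vertices
$0,1,\dots,b$ and one arrow $i\to0$ for each $i\geq1$.

\begin{Thm}\label{total}
The functions $\sum_{M\in\iso_{\ud}}g_{\ue}(M)$, for all subspace quivers and all
$\ud,\ue$, form a universal family.
\end{Thm}
\begin{proof}
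Let $\rho$ be planar, and let $V=k^n$. Take
$$
\ud=(n;d_1,\dots,d_b),\qquad\ue=(n-3;e_1,\dots,e_b).
$$
Taking the images of the arrows identifies $\iso_{\ud}$ with the set of
$\GL(V)$-orbits of tuples of subspaces $W_i\subseteq V$ with $\dim W_i\leq d_i$.
The corresponding module $M$ has
$$
g_{\ue}(M)=\sum_U\prod_{i=1}^b\qbinom{d_i-\dim W_i+\dim(W_i\cap U)}{e_i},
$$
where $U$ runs over the subspaces of $V$ of codimension $3$. For $z\in\GL(V)$,
let $\nu_{s,u}(z,U)$ be the number of $z$-stable subspaces $W$ with $\dim W=s$ and
$\dim(W\cap U)=u$. Put
$$
t_{d,e}=\sum_{u\leq s\leq d}\qbinom{d-s+u}{e}\nu_{s,u}.
$$
By Burnside's lemma,
$$
\sum_{M\in\iso_{\ud}}g_{\ue}(M)
=\frac1{|\GL(V)|}\sum_{z,U}\prod_{i=1}^bt_{d_i,e_i}(z,U).
$$
The terms with $s=d$ in $t_{d,e}$ add up to $\sum_u\qbinom{u}{e}\nu_{d,u}$, and the
matrix of these coefficients is unitriangular. By induction on $d$, each
$\nu_{d,u}$ is a $\bbz[q]$-linear combination of the functions $t$. Since $b$ and
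the $d_i,e_i$ are arbitrary, the span of our family contains
$\sum_{z,U}\Phi(z,U)$ for every polynomial $\Phi$ over $\bbq(q)$ in the
$\nu_{s,u}$.

Let $\mathcal C\subset\GL(V)$ consist of the elements whose characteristic
polynomial is a product of irreducible polynomials of degrees $n_1,\dots,n_r$.
Its cardinality is a nonzero polynomial in $q$. The function
$\nu_s=\sum_u\nu_{s,u}$ counts all $z$-stable subspaces of dimension $s$. We
claim that
\begin{equation}\label{classC}
z\in\mathcal C\quad\Longleftrightarrow\quad
\sum_s\nu_s(z)y^s=\prod_{j=1}^r(1+y^{n_j}).
\end{equation}
If $z\in\mathcal C$, then $V=\bigoplus_jV_j$ with pairwise non-isomorphic simple
$k[z]$-modules $V_j$ of dimension $n_j$. The stable subspaces are the
$V_S=\bigoplus_{j\in S}V_j$, and the identity holds. Conversely, assume the
identity. Then all $\nu_s(z)\leq1$, so $V$ is a cyclic $k[z]$-module. If the
square of an irreducible polynomial of degree $f$ divided the characteristic
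polynomial, there would be stable subspaces of dimensions $f$ and $2f$. But $f$
and $2f$ cannot both be sums of distinct powers of $3$. So the characteristic
polynomial is squarefree. The degrees $f_i$ of its factors satisfy
$\prod_i(1+y^{f_i})=\prod_j(1+y^{n_j})$, and hence are the $n_j$. This proves
\eqref{classC}.

For any $z$, the number $\nu_s(z)$ is given by a polynomial in $q$ which depends
only on the degrees of the irreducible factors of the characteristic
polynomial and on the partitions attached to them (see
\cite[Chapter II]{Macdonald}). There are finitely many such data. By Lemma
\ref{lagrange} and \eqref{classC}, the characteristic function $1_{\mathcal C}$ is
a polynomial over $\bbq(q)$ in the $\nu_s$. Take
$$
\Phi=1_{\mathcal C}\prod_S\nu_{n_S,\,n_S-\rho(S)}.
$$
Then $\Phi(z,U)=1$ if $z\in\mathcal C$ and the image of each $V_S$ in $V/U$ has
dimension $\rho(S)$. Otherwise $\Phi(z,U)=0$. For $z\in\mathcal C$, these
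subspaces $U$ are the kernels of the surjections $V\to k^3$ which map each $V_j$
onto a line $p_j$, where $p$ has rank function $\rho$. Therefore
$$
\sum_{z,U}\Phi(z,U)
=\frac{|\mathcal C|\prod_j(q^{n_j}-1)}{|\GL_3(k)|}\,c^3_\rho(q).
$$
We conclude by Lemma \ref{staudt}.
\end{proof}

\section{Application to Hall polynomials}\label{application}

\subsection{}
A \emph{system of classes} for $Q$ consists of a finite set $\Lambda_{\ud}$ for
each $\ud$ and, for each $q$, a partition of $\iso_{\ud}$ into possibly empty sets
$\mathcal S(\lambda,q)$, $\lambda\in\Lambda_{\ud}$. The first notion below keeps
only part of the requirements of \cite[Section 9]{Hubery2010}. For instance, we
ask nothing about automorphism groups. The second notion is weaker still.

\begin{Definition}\label{def}
A system of classes has Hall polynomials if there are polynomials $n_\lambda$
and $F^\lambda_{\xi\eta}$ such that $|\mathcal S(\lambda,q)|=n_\lambda(q)$ and
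$$
\sum_{X\in\mathcal S(\xi,q),\ Y\in\mathcal S(\eta,q)}g^L_{XY}=F^\lambda_{\xi\eta}(q)
\qquad\mbox{for all }q\mbox{ and all }L\in\mathcal S(\lambda,q).
$$
It has Hall polynomials on average if all the sums
$$
\sum_{X\in\mathcal S(\xi,q),\ Y\in\mathcal S(\eta,q),\ L\in\mathcal S(\lambda,q)}g^L_{XY}
$$
are polynomials in $q$.
\end{Definition}

When the $n_\lambda$ exist, the finiteness of $\Lambda_{\ud}$ is no restriction.
Indeed, their degrees are bounded by the dimension $D$ of the representation
space. So a class which is not always empty is nonempty for one of the first
$D+1$ prime powers.

We say that a system of classes \emph{respects types} if for each $\ud$ and $\mu$
there is a subset of $\Lambda_{\ud}$ whose classes have as their union, for every
$q$, the set of modules of type $\mu$. This is so whenever the classes remember
the multiplicities and the residue fields of the indecomposable summands.

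\begin{Thm}\label{main}
For a connected acyclic quiver $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is a Dynkin or a Euclidean quiver.
\item Some system of classes for $Q$ has Hall polynomials.
\item Some system of classes for $Q$ respects types and has Hall polynomials on
average.
\item All sums $\sum_{M\in\iso_{\ud}}g_{\ue_1}(M)\cdots g_{\ue_s}(M)$ are
polynomials in $q$.
\item All sums $G(\ud,\ue;\mu)$ are polynomials in $q$.
\end{enumerate}
The equivalence still holds if $q$ is restricted to the powers of any one prime.
\end{Thm}
\begin{proof}
Assume (1). For a Dynkin quiver, the single isomorphism classes have Hall
polynomials \cite{Ringel1990}. For a Euclidean quiver, the decomposition classes
have Hall polynomials \cite{Hubery2010}. Both systems respect types, so (2) and
(3) hold.

If (2) holds, then $g_{\ue}$ is given on each class by a sum of polynomials
$F^\lambda_{\xi\eta}$. Since the sizes of the classes are polynomials, (4) follows.
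If (3) holds, then $G(\ud,\ue;\mu)$ is a finite sum of the averaged Hall numbers
of Definition \ref{def}, and (5) follows.

If $Q$ is wild, the families in (4) and (5) are universal by Theorems
\ref{moments} and \ref{types}. Hence, for any prime $p$, each of them has a member
which is not rational on the powers of $p$. So (4) and (5) both imply (1).
\end{proof}

\begin{Cor}\label{anysystem}
There is an integer $b$ with the following property. If $Q$ contains the
$b$-subspace quiver as a full subquiver, then no system of classes for $Q$ has
Hall polynomials on average.
\end{Cor}
\begin{proof}
By Theorem \ref{total}, some sum $\sum_{M\in\iso_{\ud}}g_{\ue}(M)$ for some
subspace quiver is not rational. Extend $\ud$ and $\ue$ to $Q$ by zero. For any
system of classes, this sum is a finite sum of averaged Hall numbers.
\end{proof}

Thus the obstacle pointed out in \cite{XX} is present for every wild quiver: the
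passage from Green's formula to $q=1$ cannot be made through Hall polynomials.
Two questions remain open. We have not decided whether Corollary
\ref{anysystem} holds for every wild quiver. We also do not know the least $s$
for which a weighted moment in Theorem \ref{moments} fails to be rational. By
Corollary \ref{second} it is at least $3$.

\subsection{}
We end with an example. Let $Q=K_3$, and let $\rho$ be the rank function of the
Fano plane. Here $r=7$ and $n=1093$, and the collinear triples are
$$
125,\quad345,\quad136,\quad246,\quad147,\quad237,\quad567.
$$
The points $p_1,\dots,p_4$ form a projective frame, which we may move to
$$
[1:0:0],\quad[0:1:0],\quad[0:0:1],\quad[1:1:1].
$$
The first six triples force $p_5=[1:1:0]$, $p_6=[1:0:1]$ and $p_7=[0:1:1]$. The
determinant of these three vectors is $-2$. Hence
$$
c^3_\rho(q)=
\begin{cases}
q^3(q^2-1)(q^3-1)&\mbox{if $q$ is even,}\\
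0&\mbox{if $q$ is odd.}
\end{cases}
$$
By Proposition \ref{indicator}, this function is a $\bbq(q)$-linear combination of
the sums in Theorem \ref{main}(4) for the single dimension vector
$\ud=(1093,1093)$. So one of these sums is not a polynomial.

For the Kronecker quiver with two arrows, the points $p_j$ lie on a line. There
is then only one rank function of $r$ distinct points, and the number of modules
$R(p)$ is the polynomial $(q+1)q\cdots(q-r+2)$, in agreement with
\cite{Hubery2010}.

\end{document}
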